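# Least supersolutions of BSDEs under arbitrary volatility uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drapeau, Heyne and Kupper proved that, under volatility uncertainty, the infimum of the supersolutions of a BSDE having prescribed moduli of continuity is again a supersolution. They assume a tight family of laws, one of them with full support, and a positive generator with a convexity or normalization property. We remove all these assumptions. The generator need only be lower semicontinuous with a quadratic lower bound, and upper semicontinuity replaces the moduli of continuity.

We then settle the problem with no regularity at all. A least supersolution always exists as a coherent family of processes. Under the continuum hypothesis or Martin's axiom it is a single non-anticipative functional of the path. It need not be universally measurable, and the existence of a least non-anticipative functional is independent of ZFC, even for the zero generator.

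## 1. Introduction

### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal G,P)$, with augmented filtration $(\mathcal G_t)_{t\le T}$. Let $\Theta$ be **any** nonempty set of progressive processes $\theta$ with values in the symmetric positive definite matrices and $\int_0^T\operatorname{tr}\theta_t\,dt<\infty$ a.s. Put
$$X^\theta=\int\theta^{1/2}dW,\qquad |z|_\theta=|\theta_t^{1/2}z|.$$
Let $\mu^\theta$ be the law of $X^\theta$ on $\mathcal C=C_0([0,T];\mathbb R^d)$, let $(\mathcal F_t)$ be the raw filtration of $\mathcal C$, and let $\mathbb D=\{kT2^{-n}\}\cap[0,T]$. A function $y$ on $[0,T]\times\mathcal C$ is *non-anticipative* if $y_t(x)$ depends only on $x|_{[0,t]}$. "A.e." refers to $P\otimes dt$. Value processes are identified and compared up to indistinguishability.

We write
$$dY\le Z\,dX^\theta-h\,dt \tag{1}$$
if $Y$ is real and optional, $Z$ is progressive, $h$ is measurable, $\int_0^T(|Z|_\theta^2+|h|)\,dt<\infty$ a.s., and $Y-\int Z\,dX^\theta+\int h\,dt$ has a.s. nonincreasing paths.

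For each $\theta$ we are given a barrier $L^\theta$ with $\inf_tL^\theta_t>-\infty$ a.s., and a jointly measurable generator $g^\theta:\Omega\times[0,T]\times\mathbb R\times\mathbb R^d\to(-\infty,\infty]$. Our only assumptions are:

* **(LSC)** For a.e. $(\omega,t)$, the map $(y,z)\mapsto g_t^\theta(y,z)$ is lower semicontinuous.
* **(QLB)** For each $\theta$ and $R>0$ there are a constant $c\ge0$ and a progressive $\psi\ge0$ with $\int_0^T\psi\,dt<\infty$ a.s. such that, a.e.,
$$g^\theta_t(y,z)\ge-\psi_t-c|z|_\theta^2\quad\text{for all }|y|\le R,\ z\in\mathbb R^d.$$

The value $+\infty$ allows closed nonconvex constraints on $(Y,Z)$.

A *$\theta$-supersolution* is a process $Y$ satisfying (1) with $h=g^\theta(Y,Z)$ for some *control* $Z$. A *supersolution* is a family $Y=(Y^\theta)_{\theta\in\Theta}$ of $\theta$-supersolutions with $Y^\theta\ge L^\theta$. The components must be linked by the requirement that only the path of $X^\theta$ is observed. We use four classes of supersolutions, $\mathcal S_{\rm coh}\supset\mathcal S_{\rm path}\supset\mathcal S_{\rm Bor}\supset\mathcal S_{\rm usc}$.

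* $\mathcal S_{\rm coh}$: the family is *coherent*. That is, for all $\theta,\eta\in\Theta$, a.s., $Y^\theta_t=Y^\eta_t$ for every $t$ such that $X^\theta=X^\eta$ on $[0,t]$.
* $\mathcal S_{\rm path}$: there is one real non-anticipative $y$ with $Y^\theta=y(X^\theta)$ for all $\theta$.
* $\mathcal S_{\rm Bor}$: in addition, each $y_t$ is Borel.
* $\mathcal S_{\rm usc}$: in addition, for each $t$ there is an upper semicontinuous $\mathcal F_t$-measurable *representative* $\varphi_t:\mathcal C\to[-\infty,\infty)$ with $Y^\theta_t=\varphi_t(X^\theta)$ a.s. for every $\theta$.

A terminal condition $\xi=(\xi^\theta)$ with $E[(\xi^\theta)^-]<\infty$ corresponds to the barrier
$$L^\theta_t=-E[(\xi^\theta)^-\mid\mathcal G_t]\quad(t<T),\qquad L_T^\theta=\xi^\theta. \tag{2}$$
For $g\ge0$ and this barrier, $\mathcal S_{\rm Bor}$ is the class $\mathcal A(\xi)$ of admissible supersolutions of [DHK15]; see Section 4. As in that paper, "quasi-surely" means a.s. for every $\theta$.

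### 1.2 Previous results

Drapeau, Heyne and Kupper [DHK15] fix a countable set $\mathfrak M$ of moduli of continuity. They consider the class $\mathcal A^{\mathfrak M}(\xi)\subset\mathcal S_{\rm usc}$ of supersolutions whose representatives have a common modulus in $\mathfrak M$. They assume that this class is nonempty, that $\sup_\theta E[(\xi^\theta)^-]<\infty$, that (LSC) holds, and that:

1. $\{\mu^\theta\}$ is relatively weakly compact;
2. some $\mu^\theta$ has full support;
3. $g\ge0$;
4. $g$ is convex in $z$ and monotone in $y$. (A remark there gives the alternatives that $g$ is jointly convex, or that $g(y,0)=0$.)

Their main theorem says that the pointwise infimum $\mathcal E^{\mathfrak M}(\xi)$ of the representatives has a modification in $\mathcal A(\xi)$. To my knowledge this is still the best result for generators without growth conditions and families without stability conditions.

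For a single measure, the existence results beyond the Lipschitz theory of Peng [P] also require a convexity or normalization condition, together with a lower bound affine in $z$ [DHK13, HKM, DKRT].

In the theory of second-order BSDEs [STZ12], regularity assumptions were removed by Neufeld and Nutz [NN] for $g=0$, by Possamaï, Tan and Zhou [PTZ], and, with jumps, by Possamaï, Rodrigues and Saplaouras [PRS]. These works use Lipschitz-type generators and measurable families of laws that are stable under conditioning and pasting. They also give dual representations, which we do not address.

Aggregation of families of processes is known for separable classes of diffusion coefficients [STZ11] and under Hahn-type properties [C]. See [LMS, KK] for the abstract theory.

### 1.3 New results

**Theorem A.** *Assume (LSC) and (QLB).*

*(a) The classes $\mathcal S_{\rm Bor}$, $\mathcal S_{\rm path}$ and $\mathcal S_{\rm coh}$ are closed under countable infima. In particular, if $\mathcal S_{\rm Bor}\neq\emptyset$, the least initial value in $\mathcal S_{\rm Bor}$ is attained.*

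*(b) Let $(Y^i)_{i\in I}$ be any nonempty family in $\mathcal S_{\rm usc}$, with representatives $\varphi^i_t$, and put $e_t=\inf_{i\in I}\varphi^i_t$. There is a countable $J\subset I$ such that $Y=\inf_{i\in J}Y^i$ belongs to $\mathcal S_{\rm usc}$ and*
$$Y^\theta_t=e_t(X^\theta)\quad\text{a.s., for every }t\text{ and }\theta .$$
*In particular, if $\mathcal S_{\rm usc}\ne\emptyset$, it has a least element up to modification.*

*(c) Controls are a.e. unique. For $Y\in\mathcal S_{\rm path}$ they have the form $Z^\theta=z(X^\theta)$ with one non-anticipative $z$. For $Y\in\mathcal S_{\rm Bor}$, $z$ can be taken $(\mathcal F_t)$-predictable.*

**Corollary.** *The main theorem of [DHK15] holds without assumptions 1, 2 and 4, for any set $\mathfrak M$ of moduli, and with $E[(\xi^\theta)^-]<\infty$ required only for each $\theta$ separately.*

Theorem A also weakens assumption 3 to (QLB). Section 7 shows that (LSC) cannot be dropped and that the exponent $2$ in (QLB) is optimal.

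Next we drop regularity. Write $\operatorname{add}(\mathcal N)=\mathfrak c$ for the statement that any union of fewer than continuum many Lebesgue null sets is null. It follows from the continuum hypothesis, and also from Martin's axiom [BJ].

**Theorem B.** *Assume (LSC) and (QLB).*

*(a) If $\mathcal S_{\rm coh}\neq\emptyset$, it has a least element.*

*(b) If $\operatorname{add}(\mathcal N)=\mathfrak c$, every coherent family of real optional processes has the form $(y(X^\theta))_{\theta\in\Theta}$ with one non-anticipative $y$. Hence $\mathcal S_{\rm path}=\mathcal S_{\rm coh}$, and this class has a least element whenever it is nonempty.*

Part (a) is a theorem of ZFC. Already for $\Theta=\{\mathrm{Id}\}$ it removes convexity, monotonicity and normalization from the existence theorems for positive generators in [DHK13, HKM, DKRT]. Part (b) needs no separability of $\Theta$. It cannot be improved to give a Borel $y$, and it cannot be proved in ZFC:

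**Theorem C.** *On Wiener space, take $d=1$, $T=3$, $g=0$, $\xi^\theta=\cos(X^\theta_3-X_2^\theta)$ and the barrier (2). There is an explicit family $\Theta$ with $1\le\theta\le2$, satisfying all the hypotheses of [DHK15], for which the following hold.*

*(a) No $y(X)\in\mathcal S_{\rm path}$ with $y_2$ universally measurable lies below every element of $\mathcal S_{\rm Bor}$, even just at time $2$. In particular $\mathcal A(\xi)$ has no least element.*

*(b) If ZFC is consistent, the statement "$\mathcal S_{\rm path}$ has a least element" is independent of ZFC.*

**Sources of ideas.** The estimate (6) below is a stochastic analogue of the truncation argument of Boccardo and Murat [BM]. Related convergence results for martingale parts are in [BP, P]. The exponential transform is standard for quadratic BSDEs [Ko]. Recovering controls from pathwise covariation follows [STZ12, DHK15]. The proof of Theorem A(b) is in the spirit of Choquet's topological lemma and Doob's separability theorem. The set-theoretic devices go back to Sierpiński, and De Pauw [DP] used the same pair of hypotheses for Hausdorff measures. Nutz [N] used additional axioms to aggregate stochastic integrals.

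Standard facts from the general theory of processes are taken from [DM, Pr].

## 2. One volatility

In this section fix $\theta$, and write $X=X^\theta$ and $g=g^\theta$.

If (1) holds, $Y$ is the sum of a continuous and a nonincreasing process. So its paths are bounded and have one-sided limits, with
$$Y_{t-}\ge Y_t\ge Y_{t+}. \tag{3}$$
Put $\bar Y_t=Y_{t+}$ for $t<T$ and $\bar Y_T=Y_T$. Each path of $\bar Y$ differs from that of $Y$ at only countably many times, and
$$\bar Y=\bar Y_0+\int Z\,dX-A,\qquad dA\ge h\,dt, \tag{4}$$
where $A$ is adapted, càdlàg and of finite variation.

Conversely, (3) and (4) imply (1) for optional $Y$. Indeed, $N=Y-\int Z\,dX+\int h\,dt$ then satisfies $N_s\ge\bar N_s\ge\bar N_{t-}=N_{t-}\ge N_t$ for $s<t$.

**Lemma 1.** *(a) If (1) holds and $\phi\in C^2(\mathbb R)$ is nondecreasing, then*
$$d\phi(Y)\le\phi'(Y)Z\,dX-\big(\phi'(Y)h-\tfrac12\phi''(Y)|Z|_\theta^2\big)dt.$$
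*(b) The minimum of two $\theta$-supersolutions is a $\theta$-supersolution.*

*Proof.* Both operations preserve (3) and commute with $Y\mapsto\bar Y$. So we may assume that the processes are càdlàg.

(a) By (4), $\Delta Y\le0$, and the continuous part of $A$ satisfies $dA^c\ge h\,dt$. Itô's formula reads
$$\phi(Y)=\phi(Y_0)+\int\phi'(Y)Z\,dX-\int\phi'(Y)\,dA^c+\tfrac12\int\phi''(Y)|Z|^2_\theta\,dt+\sum\Delta\phi(Y).$$
Since $\phi'\geq0$ and $\Delta\phi(Y)\le0$, the claim follows.

(b) Let $Y,Y'$ have controls $Z,Z'$. The Meyer–Tanaka formula for the positive part of $Y-Y'$ gives
$$d(Y\wedge Y')=1_{\{Y_-\le Y'_-\}}dY+1_{\{Y_->Y'_-\}}dY'-dK$$
with $K$ nondecreasing. Hence (4) holds for $Y\wedge Y'$ with control $Z''=Z1_{\{Y\le Y'\}}+Z'1_{\{Y>Y'\}}$ and $h=g(Y\wedge Y',Z'')$. ∎

The next result replaces convexity and normalization. It shows that pointwise convergence of the values forces convergence of the controls.

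**Proposition 2.** *Assume (LSC) and (QLB). Let $Y^n$ be $\theta$-supersolutions with controls $Z^n$. Suppose that, a.s., $\sup_{n,t}|Y^n_t|<\infty$ and $Y^n_t\to Y_t$ for all $t$. Then $Z^n$ converges in $P\otimes dt$-measure to some $Z$, and $Y$ is a $\theta$-supersolution with control $Z$.*

*Proof.* **Step 0: localization.** Given $R$, take $c,\psi$ from (QLB). For $m>0$ define the stopping time
$$\tau=\inf\Big\{t\le T:\ \sup_n|Y^n_t|>R\ \text{ or }\ \int_0^t\psi\,ds>m\Big\},\qquad\inf\emptyset=\infty .$$
Choosing first $R$ and then $m$ large makes $P(\tau=\infty)$ arbitrarily close to $1$. Set
$$V^n=Y^n1_{\{t<\tau\}}-R1_{\{t\ge\tau\}},\qquad H^n=Z^n1_{\{t<\tau\}},\qquad h^n=g(Y^n,Z^n)1_{\{t<\tau\}},$$
and replace $\psi$ by $\psi1_{\{t<\tau\}}$. The jump of $V^n$ at $\tau$ is nonpositive. Therefore
$$dV^n\le H^n\,dX-h^n\,dt,\qquad|V^n|\le R,\qquad h^n\ge-\psi-c|H^n|_\theta^2,\qquad\int_0^T\psi\,dt\le m.$$
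The $V^n$ converge pointwise to a process $V$ that equals $Y$ on $\{t<\tau\}$. The constants $K_i$ below depend only on $R,c,m$.

**Step 1: bounds.** Let $\lambda=2c+2$ and $\phi(y)=-e^{-\lambda y}/\lambda$. By Lemma 1(a),
$$d\phi(V^n)\le\phi'(V^n)H^n\,dX-k^n\,dt, \tag{5}$$
where
$$k^n=\phi'(V^n)\big(h^n+(c+1)|H^n|_\theta^2\big)\ge e^{-\lambda R}|H^n|^2_\theta-e^{\lambda R}\psi .$$
Stop the local martingale in (5), take expectations, and use monotone convergence. This gives
$$E\int_0^T|H^n|^2_\theta\,dt\le K_1.$$
Write $\bar V^n=\bar V^n_0+\int H^n\,dX-A^n$ as in (4). Then $EA^n_T\le2R$, and the negative variation of $A^n$ is at most $\int_0^T(\psi+c|H^n|_\theta^2)\,dt$. Hence
$$E\int_0^T|dA^n|\le K_2:=2R+2m+2cK_1.$$

**Step 2: the controls converge.** Let $D=\bar V^n-\bar V^l$, let $\delta>0$, and let $F(u)=\sqrt{\delta^2+u^2}$. The function $F$ is convex, $|F'|\le1$, and $F''\ge1/(3\delta)$ on $[-\delta,\delta]$. Also $F(D_T)-F(D_0)\le|D_T|\le2R$. The jump terms in Itô's formula are nonnegative by convexity, so
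$$2R\ge\int_0^TF'(D_-)\,dD+\frac1{6\delta}\int_0^T1_{\{|D|\le\delta\}}|H^n-H^l|^2_\theta\,dt .$$
By Step 1, the first integral has expectation at least $-2K_2$. Thus
$$E\int_0^T1_{\{|D|\le\delta\}}|H^n-H^l|_\theta^2\,dt\le K_3\,\delta . \tag{6}$$
Consequently, for $\varepsilon>0$,
$$(P\otimes dt)\big(|H^n-H^l|_\theta>\varepsilon\big)\le(P\otimes dt)\big(|V^n-V^l|>\delta\big)+K_3\delta/\varepsilon^2 .$$
Let $n,l\to\infty$ and then $\delta\to0$. This shows that $\theta^{1/2}H^n$ is Cauchy in measure.

Since $P(\tau=\infty)$ can be made close to $1$ and $\theta$ is invertible, $Z^n$ converges in measure to a progressive $Z$. Pass to a subsequence that converges a.e., and put $H=Z1_{\{t<\tau\}}$. By Fatou's lemma, $E\int_0^T|H|_\theta^2\,dt\le K_1$. Varying $\tau$, we get $\int_0^T|Z|_\theta^2\,dt<\infty$ a.s.

**Step 3: passage to the limit.** Put $h=g(Y,Z)1_{\{t<\tau\}}$ and $k=\phi'(V)(h+(c+1)|H|_\theta^2)$. By (LSC), $\liminf_nk^n\ge k$ a.e. Both $k$ and the $k^n$ are at least $-e^{\lambda R}\psi$.

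The processes $\phi'(V^n)\theta^{1/2}H^n$ are bounded in $L^2(P\otimes dt)$ and converge a.e. to $\phi'(V)\theta^{1/2}H$. So they converge weakly. By Mazur's lemma, suitable convex combinations of the terms with index at least $n$ converge strongly. By Doob's inequality, along a subsequence, the corresponding stochastic integrals converge uniformly in $t$, a.s.

Take the same convex combinations in (5) and apply Fatou's lemma path by path. We obtain, a.s. and for all $s\le t$,
$$\phi(V_t)-\phi(V_s)+\int_s^tk\,du\le\int_s^t\phi'(V)H\,dX .$$
In particular $k$, and hence $h$, is a.s. integrable in time.

Now apply Lemma 1(a) to $\phi(V)$, with a nondecreasing $\chi\in C^2(\mathbb R)$ that equals $\phi^{-1}$ near $\phi([-R,R])$. Since $\chi'\circ\phi=1/\phi'$ and $\chi''\circ\phi=\lambda/(\phi')^2$ on $[-R,R]$, the result is
$$dV\le H\,dX-h\,dt.$$
On $\{\tau=\infty\}$ this is the required inequality for $(Y,Z)$. These events have probability arbitrarily close to $1$. ∎

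**Proposition 3.** *Assume (LSC) and (QLB). Let $\mathcal Y$ be a nonempty set of $\theta$-supersolutions, all at least $L^\theta$.*

*(a) The infimum of any nonempty countable subset of $\mathcal Y$ is a $\theta$-supersolution.*

*(b) Some countable subset has an infimum $Y^*$ with $Y^*\le Y$ for every $Y\in\mathcal Y$.*

*Proof.* (a) By Lemma 1(b), the processes $Y^1\wedge\dots\wedge Y^n$ are $\theta$-supersolutions. They decrease and lie between $L^\theta$ and $Y^1$. Apply Proposition 2.

(b) An essential infimum is always attained along a countable subfamily. So there is a countable $\mathcal Y_0\subset\mathcal Y$ whose infimum $Y^0$ satisfies $Y^0_q=\operatorname{ess\,inf}_{Y\in\mathcal Y}Y_q$ for all $q\in\mathbb D$. By (a), $Y^0$ satisfies (3).

Choose $[0,T]$-valued stopping times $\rho_j$ whose graphs cover $0$, $T$ and the jump times of $\bar Y^0$. Enlarge $\mathcal Y_0$ to a countable set whose infimum $Y^*$ also attains $\operatorname{ess\,inf}_{Y\in\mathcal Y}Y_{\rho_j}$ for each $j$.

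Let $Y\in\mathcal Y$. Almost surely, $Y^*\le Y$ at every $\rho_j$ and $Y^0\le Y$ on $\mathbb D$. At any time $t$ different from all the $\rho_j$, the path of $Y^0$ is continuous by (3). Hence
$$Y^*_t\le Y^0_t=Y^0_{t+}\le Y_{t+}\le Y_t. \qquad∎$$

## 3. A universal formula for the control

We use Karandikar's theorem [Ka]: there is a measurable map on pairs of càdlàg paths which, applied to any pair of semimartingales $(U,V)$ on any filtered probability space, gives $\int U_-\,dV$ a.s. By integration by parts, the same is true of the covariation $[U,V]$.

Equip $\mathbb R^{\mathbb D}\times\mathcal C$ with the raw filtration generated by its coordinates $(f,x)$.

**Lemma 4.** *There are an $(\mathcal F_t)$-predictable process $a$ on $\mathcal C$ with positive definite values, and a predictable process $\zeta$ on $\mathbb R^{\mathbb D}\times\mathcal C$, with the following properties. For every $\theta$, $a(X^\theta)=\theta$ a.e. Whenever (1) holds, $Z=\zeta(Y|_{\mathbb D},X^\theta)$ a.e.*

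*Proof.* Let $r\in\mathbb D$. Consider the set of $f$ that are bounded on $\mathbb D\cap[0,r]$ and have finitely many upcrossings there of each rational interval. This set is measurable at time $r$. On it, define a càdlàg path on $[0,r]$ by $f^r(s)=f(s+)$ for $s<r$ and $f^r(r)=f(r)$. Off this set put $f^r=0$.

Let $C_r(f,x)=[f^r,x]_r$ and $Q_r(x)=[x,x]_r$, computed by Karandikar's map on $[0,r]$. Both are measurable at time $r$. If (1) holds and $f=Y|_{\mathbb D}$, then $f^r$ is $\int Z\,dX^\theta$ plus an adapted càdlàg process of finite variation. So, a.s.,
$$C_r(Y|_{\mathbb D},X^\theta)=\int_0^r\theta_sZ_s\,ds,\qquad Q_r(X^\theta)=\int_0^r\theta_s\,ds .$$

With $t_j=jT2^{-n}$, define
$$\partial^n_tC=\frac{C_{t_j}-C_{t_{j-1}}}{T2^{-n}}\qquad\text{for }t\in(t_j,t_{j+1}],\ j\ge1,$$
and $\partial_t^nC=0$ on $[0,t_1]$. These processes are predictable. Let $\partial C$ be their limit where it exists, and $0$ elsewhere. Define $\partial Q$ in the same way.

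Put $a=\partial Q$ where this matrix is symmetric positive definite, and $a=\mathrm{Id}$ elsewhere. Put $\zeta=a^{-1}\partial C$. Both claims follow from Lebesgue's differentiation theorem. ∎

## 4. Proofs of Theorem A and the Corollary

**Part (a).** Apply Proposition 3(a) for each $\theta$. A countable infimum preserves the barrier condition and coherence. If $Y^n=y^n(X)$, the infimum is represented by $\inf_ny^n$, replaced by $0$ where it equals $-\infty$. This function is non-anticipative, and it is Borel in $x$ if the $y^n$ are.

For $Y\in\mathcal S_{\rm Bor}$, the initial value is a constant independent of $\theta$. The infimum of a minimizing sequence attains the least such value.

**Part (c).** Uniqueness follows from Lemma 4. Take $z_t(x)=\zeta_t(y(x)|_{\mathbb D},x)$.

**Part (b).** The difficulty is to find one countable $J$ that works for all $t$ and all $\theta$.

Every set $B\subset[0,T]$ has a countable subset $B'$ such that each point of $B\setminus B'$ is the limit of a strictly increasing sequence in $B'$. Indeed, take a countable dense subset of $B$ and add the countably many points of $B$ that are isolated from the left.

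Let $\mathcal O$ be a countable base of nonempty open subsets of $\mathcal C$. For $O\in\mathcal O$ and $r\in\mathbb Q$, put
$$B(O,r)=\{t:\ \text{there is }i\in I\text{ with }\varphi^i_t<r\text{ on }O\}.$$
For each $s\in B(O,r)'$ choose an index $i(O,r,s)$ witnessing that $s\in B(O,r)$. Let $J$ be the set of chosen indices. It is countable, and nonempty by upper semicontinuity. By part (a), $Y=\inf_{i\in J}Y^i$ lies in $\mathcal S_{\rm Bor}$.

Fix $\theta$. Outside one null set, $Y^\theta$ satisfies (3) and
$$Y^\theta_s\le\varphi_s^{i(O,r,s)}(X^\theta)\quad\text{for all }O,\ r\text{ and }s\in B(O,r)'.$$
Fix such an outcome, a time $t$, and a rational $r>e_t(X^\theta)$. Some $i\in I$ has $\varphi^i_t(X^\theta)<r$. By upper semicontinuity, $\varphi^i_t<r$ on some $O\in\mathcal O$ containing $X^\theta$. Thus $t\in B(O,r)$, and $Y^\theta_s<r$ for every $s\in B(O,r)'$.

If $t\in B(O,r)'$, then $Y_t^\theta<r$. Otherwise $t$ is approached from the left by points of $B(O,r)'$, and $Y^\theta_t\le Y^\theta_{t-}\le r$. Hence $Y_t^\theta\le e_t(X^\theta)$.

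Conversely, $J$ is countable, so for each fixed $t$ we have $Y^\theta_t=\inf_{i\in J}\varphi^i_t(X^\theta)\ge e_t(X^\theta)$ a.s.

Finally, $e_t$ is upper semicontinuous and depends only on the path up to $t$. So $Y\in\mathcal S_{\rm usc}$. ∎

Sections 2 and 3 and this proof do not use the Brownian filtration. Theorem A therefore also holds in the weak formulation, where each $X^\theta$ is a continuous local martingale with $d\langle X^\theta\rangle=\theta\,dt$ on its own filtered space satisfying the usual conditions.

**Proof of the Corollary.** Let $g\ge0$ and let $L$ be given by (2). We first check that $\mathcal A(\xi)=\mathcal S_{\rm Bor}$. The measurability requirements agree, by the Doob–Dynkin lemma and Theorem A(c).

Fix $\theta$ and drop it from the notation. Put $M=\int Z\,dX$ and $N=Y-M+\int g(Y,Z)\,dt$. In [DHK15], $Y$ is optional with one-sided limits, and the conditions are:

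* $N_\sigma\ge N_\tau$ for all stopping times $\sigma\le\tau$;
* $Y_T\ge\xi$, and $M$ is a supermartingale.

The first condition forces $\int_0^Tg(Y,Z)\,dt<\infty$. The discontinuities of $Y$ form an optional set with countable sections, so they are covered by countably many stopping times. The first condition makes $N$ a.s. nonincreasing on the union of these times and $\mathbb D$. Since $N$ is continuous at all other times, it is nonincreasing on $[0,T]$. Thus the first condition is equivalent to (1) with $h=g(Y,Z)$.

Assume this condition. If the second condition holds, then
$$Y_q\ge E[Y_T-(M_T-M_q)\mid\mathcal G_q]\ge-E[\xi^-\mid\mathcal G_q]\qquad(q\in\mathbb D),$$
and (3) gives $Y\ge L$. Conversely, suppose $Y\ge L$. Then $Y_T\geq\xi$ and
$$M_t\ge Y_t-Y_0\ge-E[\xi^-\mid\mathcal G_t]-Y_0.$$
A local martingale that starts at $0$ and is bounded below by a martingale is a supermartingale. Hence $\mathcal A(\xi)=\mathcal S_{\rm Bor}$.

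Now apply Theorem A(b) to all elements of $\mathcal A^{\mathfrak M}(\xi)$, with all their regular representatives. This gives an element of $\mathcal A(\xi)$ that is a modification of $\mathcal E^{\mathfrak M}(\xi)$. By Lemma 4, any two such elements have a.e. the same control. ∎

## 5. Proof of Theorem B

**Part (a).** For each $\theta$, Proposition 3 gives a countable $\mathcal Y_\theta\subset\mathcal S_{\rm coh}$ such that
$$Y^{*,\theta}=\inf_{Y\in\mathcal Y_\theta}Y^\theta$$
is a $\theta$-supersolution and $L^\theta\le Y^{*,\theta}\le Y^\theta$ for every $Y\in\mathcal S_{\rm coh}$.

Given $\theta$ and $\eta$, both $Y^{*,\theta}$ and $Y^{*,\eta}$ are components of the infimum of the single countable set $\mathcal Y_\theta\cup\mathcal Y_\eta$. That infimum is coherent. Hence $Y^*$ is coherent, and it is the least element of $\mathcal S_{\rm coh}$. ∎

For part (b) we construct a set of paths that recognizes a given volatility against all others.

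**Lemma 5.** *For each $\theta$ there is a Borel set $S^\theta\subset[0,T]\times\mathcal C$, with non-anticipative indicator, such that:*

*(i) a.s., $(t,X^\theta)\in S^\theta$ for all $t$;*

*(ii) for every $\eta\in\Theta$, a.s., $X^\eta=X^\theta$ on $[0,t]$ for every $t$ with $(t,X^\eta)\in S^\theta$.*

*Moreover, $(\mathcal G_t)$ is the augmented natural filtration of $X^\theta$.*

*Proof.* Let $a$ be as in Lemma 4. Approximate the integrand $a^{-1/2}$ by elementary ones on $(\mathcal C,(\mathcal F_t),\mu^\theta)$. This gives bounded elementary predictable matrix processes $b^n$ such that
$$\varepsilon^n_t(x):=\int_0^t\big|b^n_s(x)a_s(x)^{1/2}-\mathrm{Id}\big|^2ds$$
satisfies $\varepsilon^n_T\to0$ in $\mu^\theta$-probability. Here $|\cdot|$ is the Frobenius norm.

The integral $I^n_t(x)=\int_0^tb^n\,dx$ is a finite sum, defined for every path. For **every** $\eta$,
$$I^n(X^\eta)-W=\int\big(b^n(X^\eta)\eta^{1/2}-\mathrm{Id}\big)dW ,$$
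and the trace of the bracket of this local martingale is $\varepsilon^n(X^\eta)$. Stopping when that trace exceeds $\delta$ gives, for $q\le r$ and $\gamma,\delta>0$,
$$P\big(|I^n_q(X^\eta)-W_q|>\gamma,\ \varepsilon^n_r(X^\eta)\le\delta\big)\le\delta/\gamma^2 . \tag{7}$$

Use (7) with $\eta=\theta$, and pass to a subsequence along which $\varepsilon^n_T(X^\theta)\to0$ and $I^n_q(X^\theta)\to W_q$ a.s. for all $q\in\mathbb D$. This proves the assertion about filtrations.

For $r\in\mathbb D$, choose a Borel function $F_r$ with $X^\theta_r=F_r\big((W_q)_{q\in\mathbb D,\,q\le r}\big)$ a.s. Let $S_r\in\mathcal F_r$ be the set of paths $x$ such that:

* $\varepsilon^n_r(x)\to0$;
* the limit $w_q(x)=\lim_nI^n_q(x)$ exists for every $q\in\mathbb D\cap[0,r]$;
* $x_r=F_r\big((w_q(x))_{q\in\mathbb D,\,q\le r}\big)$.

Then $X^\theta\in S_r$ a.s. For any $\eta$, (7) shows that $I^n_q(X^\eta)\to W_q$ in probability on the event $\{X^\eta\in S_r\}$, for $q\le r$. So a.s. on this event $w_q(X^\eta)=W_q$ for all dyadic $q\le r$, and therefore $X^\eta_r=X^\theta_r$.

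Put $S^\theta=\{(t,x):x\in S_r\text{ for all }r\in\mathbb D\text{ with }r<t\}$. Property (i) is clear, and (ii) follows from continuity of the paths. ∎

**Part (b).** Let $(Y^\theta)$ be a coherent family of real optional processes. In a Brownian filtration, optional processes are predictable. By Lemma 5 and a monotone class argument, there are real $(\mathcal F_t)$-predictable functions $y^\theta$ with $Y^\theta=y^\theta(X^\theta)$. These functions are jointly Borel and non-anticipative.

There are at most $\mathfrak c$ different processes $X^\theta$, since each is a.s. a Borel function of $W$. If $X^\theta=X^\eta$, then $Y^\theta=Y^\eta$ by coherence. So we may index $\Theta$ by the ordinals $\alpha<\kappa$, where $\kappa\le\mathfrak c$ is a cardinal. Define
$$y_t(x)=y_t^{\alpha}(x),\quad\text{where }\alpha\text{ is the least ordinal with }(t,x)\in S^\alpha,$$
and put $y_t(x)=0$ if there is no such $\alpha$. This function is non-anticipative.

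Fix $\beta<\kappa$. For $\alpha<\beta$, let
$$N_\alpha=\{x:\ \text{for some }t,\ (t,x)\in S^\alpha\text{ and }y^\alpha_t(x)\ne y_t^\beta(x)\}.$$
This set is analytic, hence universally measurable. Almost surely, whenever $(t,X^\beta)\in S^\alpha$, Lemma 5(ii) and coherence give
$$y^\alpha_t(X^\beta)=y^\alpha_t(X^\alpha)=Y^\alpha_t=Y^\beta_t=y^\beta_t(X^\beta).$$
So $\mu^\beta(N_\alpha)=0$.

There are fewer than $\mathfrak c$ ordinals $\alpha<\beta$. By the isomorphism theorem for measures, the hypothesis $\operatorname{add}(\mathcal N)=\mathfrak c$ applies to every Borel probability on a Polish space. Hence $\bigcup_{\alpha<\beta}N_\alpha$ is $\mu^\beta$-null.

By Lemma 5(i), a.s. the ordinal used to define $y_t(X^\beta)$ is at most $\beta$, for all $t$. Therefore $y(X^\beta)=y^\beta(X^\beta)=Y^\beta$. The remaining assertions follow from part (a). ∎

## 6. Proof of Theorem C

Let $\Omega$ be the completed Wiener space. Let $\Phi$ be the standard normal distribution function, put $U=\Phi(W_1)$, and write $\{s\}$ for the fractional part of $s$. Let $\Theta$ consist of the following processes, for $u,v\in[0,1)$:

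| | on $[0,1]$ | on $(1,2]$ | on $(2,3]$ |
|---|---|---|---|
| $\theta^u$ | $1$ | $1+u$ | $2$ |
| $\eta^v$ | $1$ | $1+\{v+U\}$ | $1$ |

The laws are tight because the volatilities are bounded. The law for $\theta^0$ has full support. The constant $1$ is a regular supersolution. So all the hypotheses of [DHK15] hold.

Suppose that $y(X)\in\mathcal S_{\rm path}$ lies below every element of $\mathcal S_{\rm Bor}$ at time $2$.

**Step 1: values at time 2.** We claim that, for all $u$ and $v$,
$$y_2(X^{\theta^u})\le e^{-1}\ \text{ a.s.},\qquad y_2(X^{\eta^v})\ge e^{-1/2}\ \text{ a.s.} \tag{8}$$
Supersolutions are supermartingales here, and $E[\xi^{\eta^v}\mid\mathcal G_2]=e^{-1/2}$. This gives the second inequality.

For the first, take $a$ from Lemma 4 and define
$$y^u_t(x)=\begin{cases}e^{-(3-t)}\cos(x_t-x_2)&\text{if }t\ge2\text{ and }\int_1^2a_s(x)\,ds=1+u,\\ 1&\text{otherwise.}\end{cases}$$
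Under every volatility in $\Theta$ other than $\theta^u$, this process is a.s. identically $1$. Under $\theta^u$ it equals $1$ before time $2$, jumps down to $e^{-1}$, and then is a bounded continuous martingale ending at $\xi^{\theta^u}$. So $y^u(X)\in\mathcal S_{\rm Bor}$, and (8) follows.

**Step 2: a common parametrization.** The process $W_t-(t\wedge1)W_1$ is independent of $W_1$. Call its law $\nu$. For $(u,v,b)\in[0,1)^2\times\mathcal C$, put
$$w_t=b_t+(t\wedge1)\Phi^{-1}(\{u-v\}),\qquad\Gamma(u,v,b)_t=w_{t\wedge1}+\sqrt{1+u}\,(w_{t\wedge2}-w_{t\wedge1}),$$
with the convention $\Phi^{-1}(0)=0$. The map $\Gamma$ is Borel and has two properties.

* For fixed $u$, under $dv\otimes\nu$, it has the law of $X^{\theta^u}$ stopped at time $2$.
* For fixed $v$, under $du\otimes\nu$, it has the law of $X^{\eta^v}$ stopped at time $2$.

Indeed, in both cases $w$ is a Brownian motion and $u=\{v+\Phi(w_1)\}$ a.s.

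On Wiener space, the almost sure statements (8) pass to the laws of the stopped paths, even if $y_2$ is not measurable. This is because the image of a Borel set of full measure under a Borel map is analytic and has full image measure. Consequently the set
$$H=\{(u,v,b):y_2(\Gamma(u,v,b))\le e^{-1}\}$$
has the following property:
$$\text{every }u\text{-section of }H\text{ is conull, and every }v\text{-section is null.} \tag{9}$$

**Step 3: proof of (a).** If $y_2$ is universally measurable, so is $H$. By (9) and Fubini's theorem, its $du\otimes dv\otimes\nu$-measure is both $1$ and $0$. This is a contradiction.

**Step 4: proof of (b).** Let $\operatorname{non}(\mathcal N)$ be the least cardinality of a non-null subset of $[0,1)$. Let $\operatorname{cov}(\mathcal N)$ be the least number of null sets that cover $[0,1)$. The inequality $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$ holds in the random real model, so it is consistent relative to ZFC [BJ]. Assume it, and put
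$$E=\{(u,v):(u,v,b)\in H\text{ for }\nu\text{-almost every }b\}.$$
Apply Fubini's theorem to the null sets in (9). For every $u$, the set $N_u=\{v:(u,v)\notin E\}$ is null. For every $v$, the set $\{u:(u,v)\in E\}$ is null.

Choose a non-null set $B\subset[0,1)$ of cardinality $\operatorname{non}(\mathcal N)$. The sets $N_u$ with $u\in B$ do not cover $[0,1)$, so some $v$ lies outside all of them. Then $B\subset\{u:(u,v)\in E\}$, so $B$ is null. This is a contradiction.

Thus $\mathcal S_{\rm path}$ has no least element when $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$. By Theorem B it has one under the continuum hypothesis, which is also consistent relative to ZFC. ∎

## 7. The assumptions on the generator are sharp

Take $d=T=1$ and $\Theta=\{1\}$. In both examples below there is a sequence of supersolutions with no supersolution below all its terms. So Theorems A(a) and B(a) fail.

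**(LSC) cannot be dropped.** Let $g=1_{\{y\le0\}}$ and $L=0$. The constants $1/n$ are supersolutions. A supersolution below all of them would be $Y=0$, with control $Z=0$ by Lemma 4. This violates (1), because $g(0,0)=1$.

**The exponent $2$ cannot be raised.** Let $g=-|z|^p$ with $p>2$. Put $\gamma_t=(1-t)^{-1/p}$, so that $\int_0^1\gamma^2dt<\infty$ and $\int_0^1\gamma^pdt=\infty$. Let $M=\int\gamma\,dW$, and take the barrier $L_t=-2\max_{r\le t}|M_r|$ for $t<1$, with $L_1=1$.

For $s<1$, let $Y^s=0$ on $[0,s]$. After time $s$, let
$$Y^s_t=M_t-M_s+\int_s^t\gamma_r^p\,dr$$
until this expression first reaches $1$, and let $Y^s=1$ from then on. The level $1$ is reached strictly before time $1$, a.s., so $Y^s$ is a supersolution.

A supersolution below all the $Y^{1-1/n}$ would satisfy $Y\le0$ on $[0,1)$ and $Y_1\ge1$. This contradicts (3).
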